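\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\A}{\mathbb A}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\m}{\mathfrak m}
\newcommand{\q}{\mathbf q}
\newcommand{\spl}{\mathfrak{sp}}
\newcommand{\uR}{\underline R}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\curl}{curl}

\title{Symplectic geodesic symmetries:\\ classification in dimension four and Kobayashi's problem}
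\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bieliavsky and Willaert call a symplectic connection ``S-type'' when its local geodesic symmetries are symplectomorphisms. We classify these connections in dimension four. Besides the locally symmetric and the Ricci-type ones there are exactly two families: preferred surfaces over a two-dimensional real algebra, and cotangent bundles of quadrics twisted by a Killing tensor.

We then treat Kobayashi's conjecture on symplectic geodesic symmetries without assuming a metric. A compact S-type manifold is locally symmetric if it has dimension four. In any dimension, it is Hermitian symmetric if it is homogeneous with finite fundamental group. Examples on a six-dimensional nilmanifold and on a torus show that these hypotheses are needed.
\end{abstract}

\tableofcontents

\section{Introduction}

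A torsion-free connection attaches to each point $p$ a local involution $s_p$ which reverses the geodesics through $p$. If these involutions preserve a Riemannian metric, the space is locally symmetric. Sekigawa and Vanhecke \cite{SV} reached the same conclusion for the Levi-Civita connection of an almost Hermitian manifold, assuming only that the K\"ahler form is preserved. This settled a conjecture of Kobayashi, according to which a compact homogeneous K\"ahler manifold with symplectic geodesic symmetries is Hermitian symmetric.

Bieliavsky and Willaert \cite{BW} removed the metric. They call a symplectic connection \emph{S-type} when every $s_p$ preserves the symplectic form, and they characterize the analytic ones by an infinite sequence of curvature conditions (Q3), (Q5), \dots\ They check that these hold for Ricci-type connections and for preferred connections on surfaces, so that S-type does not imply locally symmetric.

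Two questions remain. What are the solutions of these conditions? And what is left of Kobayashi's conjecture when there is no metric? We answer the first question in dimension four, the lowest dimension in which it is open.

\begin{theorem}\label{thm:local}
A connected smooth Fedosov manifold of dimension four is of type S if and only if one of the following holds.
\begin{enumerate}[(a)]
\item It is locally symmetric.
\item It is of Ricci-type.
\item It is locally a preferred surface over one of the algebras $\R\times\R$, $\C$, $\D=\R[E]/(E^2)$.
\item It is locally a twisted cotangent bundle $(T^*\Sigma,\nabla^0+\Gamma)$. Here $\Sigma\subset\R^3$ is a central quadric, $\nabla^0$ is the connection obtained by reduction of the flat space $T^*\R^3$, and $\Gamma$ is a cubic form on an open subset of $\Sigma$ whose curl is a Killing tensor.
\end{enumerate}
\end{theorem}

The families (c) and (d) are defined in Section \ref{sec:four}. Our answer to the second question is the following.

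\begin{theorem}\label{thm:compact}
Let $(M,\omega,\nabla)$ be a compact connected Fedosov manifold of type S.
\begin{enumerate}[(i)]
\item If $\dim M\le4$, then $\nabla$ is locally symmetric.
\item If $(M,\omega,\nabla)$ is homogeneous and $\pi_1(M)$ is finite, then $M$ is a Hermitian symmetric space of compact type, $\omega$ is its K\"ahler form and $\nabla$ is its Levi-Civita connection.
\end{enumerate}
On the other hand, there are compact S-type manifolds which are not locally symmetric in every dimension $2n\ge6$, and homogeneous ones, on tori, in every dimension $2n\ge8$.
\end{theorem}

No completeness is assumed in (i). Part (ii) is Kobayashi's statement with the K\"ahler hypothesis moved into the conclusion. It follows from a result which also covers noncompact groups.

\begin{theorem}\label{thm:orbit}
Let $M$ be the adjoint orbit of a semisimple element under a connected semisimple Lie group, with its Kirillov--Kostant--Souriau form. Every invariant S-type connection on $M$ is locally symmetric.
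\end{theorem}

\begin{corollary}\label{cor:intro}
Let $M$ be a connected four-dimensional S-type manifold.
\begin{enumerate}[(i)]
\item If its restricted holonomy group is $\mathrm{Sp}(4,\R)$, it is of Ricci-type.
\item If it is compact and simply connected, it is $\mathbb P_2(\C)$ or a product of two round spheres, with the Levi-Civita connection.
\end{enumerate}
\end{corollary}

The closest earlier results concern smaller classes of connections. For surfaces, Theorem \ref{thm:compact}(i) is due to Bourgeois and Cahen \cite{BC}. For Ricci-type connections, part (ii) and the homogeneous case of part (i) are in \cite{CGHR}, and the local structure is described in \cite{CGS}. Rankin and Terek \cite{RT} proved that a connection with parallel symplectic Weyl tensor is locally symmetric or of Ricci-type, so the Weyl tensor is in general not parallel in (c) and (d). Theorem \ref{thm:orbit} fails for the larger class of preferred connections, since every compact coadjoint orbit carries an invariant one \cite[Theorem 3.9]{Survey}. We do not classify S-type connections in dimension six or more, and we do not know whether a compact simply connected one must be homogeneous.

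One motivation of \cite{BW} is to extend the symbolic calculi built from the symmetries of a symmetric space. Our results restrict where such an extension can be new. Compact four-manifolds and semisimple orbits give nothing beyond the locally symmetric case, whereas the families (c) and (d) and the examples of Section \ref{sec:examples} do.

\section{Preliminaries}

Manifolds are smooth, connected and without boundary.

\begin{definition}
A \textbf{Fedosov manifold} $(M,\omega,\nabla)$ is a symplectic manifold with a torsion-free connection satisfying $\nabla\omega=0$. It is of \textbf{type S} if $s_p^*\omega=\omega$ near $p$, for every $p$. It is \textbf{homogeneous} if its affine symplectomorphisms act transitively.
\end{definition}

We keep the notation of \cite{BW}. Thus $\underline Y=\omega(Y,\cdot)$, $\uR(X,Y,Z,W)=\omega(R(X,Y)Z,W)$, and $\omega(A^\top Y,Z)=\omega(Y,AZ)$. We call $A$ self-adjoint if $A^\top=A$, and write $A\in\spl$ if $A^\top=-A$.

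The letter $X$ denotes a variable tangent vector, and $\Pi=R(X,\cdot)X$. A tensor which depends polynomially on $X$ has a derivative $\partial_Y$ with respect to $X$ and a covariant derivative $\nabla_Y$. A prime stands for $\nabla_X$, the derivative along the geodesic with velocity $X$. For forms depending on $X$, the symbol $d$ is the exterior derivative on the vector space $T_pM$. We use the same letter for a quadratic form and its polarization. A quadratic form $q$ is a \emph{Killing tensor} if $q'=0$, and $\nabla$ is \emph{preferred} if its Ricci tensor is Killing.

\begin{definition}
We set $\xi_k=(\Pi^\top)^kX$ and $\xi=\xi_1$, and we define endomorphisms $N$, $H$ by
\[
NY=\partial_Y\xi,\qquad HY=\nabla_Y\xi .
\]
\end{definition}

\begin{lemma}\label{lem:xi}
One has $\omega(\xi,Y)=-\uR(X,Y,X,X)$, $N=3\Pi^\top+\Pi$ and
\begin{equation}\label{eq:dxi}
\uR(Y,Z,X,X)=-\tfrac14\,\omega((N+N^\top)Y,Z)=-\tfrac14\,d\underline\xi(Y,Z).
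\end{equation}
In particular the cubic map $\xi$ determines $R$. Moreover $\xi=q(X)X$, with $q(X)=4\omega(\varrho X,X)$ and $\varrho\in\spl$, if and only if
\begin{equation}\label{eq:ricci}
R(Y,Z)X=-2\omega(Y,Z)\varrho X+\omega(\varrho X,Y)Z-\omega(\varrho X,Z)Y-\omega(X,Z)\varrho Y+\omega(X,Y)\varrho Z .
\end{equation}
\end{lemma}

\begin{proof}
The first formula is the definition of $\xi$. By the first Bianchi identity, $\uR(Y,Z,X,X)=-\omega((\Pi+\Pi^\top)Y,Z)$. Differentiating the first formula in $X$ then gives $N$, and \eqref{eq:dxi} follows. Finally, \eqref{eq:ricci} defines a symplectic curvature tensor whose cubic map is $q(X)X$.
\end{proof}

In dimension $2n\ge4$, equation \eqref{eq:ricci} is the definition of \emph{Ricci-type}. On a surface it always holds. In both cases the Ricci tensor is $\frac{n+1}2q$.

\section{Curvature conditions for an S-type connection}

In this section the dimension is arbitrary. We put the conditions of \cite{BW} in a form suited to the classification, and we derive the integrability conditions that we need.

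\subsection{Jacobi fields}

\begin{proposition}\label{prop:criterion}
A symplectic connection is of type S if and only if $\xi_k'=0$ for all $k\geq1$.
\end{proposition}

\begin{proof}
Let $J$ be the Jacobi field along $\gamma(t)=\exp_p(tX)$ with $J(0)=0$ and $J'(0)=Y$, and let $h=\omega(\dot\gamma,J)$. The form $\omega-s_p^*\omega$ is closed. By the Poincar\'e homotopy formula, it vanishes if and only if its contraction with the radial vector field does. In normal coordinates, this contraction at $tX$, evaluated on $Y$, is $h(t)+h(-t)$. So $\nabla$ is of type S if and only if all the functions $h$ are odd.

Suppose that $\xi_j'=0$ for $j<k$. The Jacobi equation $J''=\Pi J$ gives $h^{(2k)}=\omega(\xi_k,J)$, whence $h^{(2k)}(0)=0$ and $h^{(2k+2)}(0)=2\omega(\xi_k',Y)$. Necessity follows by induction.

Conversely, if all the $\xi_k$ are parallel along $\gamma$, they satisfy a linear relation with constant coefficients. Then $h$ solves a linear differential equation with constant coefficients, so it is analytic. Its even derivatives vanish at $0$, so it is odd.
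\end{proof}

\subsection{Integrability conditions}

\begin{proposition}\label{prop:identities}
Assume that $\xi'=0$.
\begin{enumerate}[(i)]
\item $H=-N'=2\Pi'\in\spl$. Hence $\nabla$ is of type S if and only if $H\xi_k=0$ for all $k$.
\item $R(X,\cdot)\xi-N\Pi\in\spl$. Equivalently,
\begin{equation}\label{eq:quadratic}
d\,\underline{N\xi}=6\,\omega(N^\top\cdot\,,N^\top\cdot).
\end{equation}
\item If $\nabla$ is of type S, then $NH=HN^\top$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Differentiating $HX=0$ in $X$ gives $H=-N'$. By the second Bianchi identity,
\[
\omega(HY,Z)-\omega(HZ,Y)=-(\nabla_X\uR)(Y,Z,X,X).
\]
With \eqref{eq:dxi} this reads $H+H^\top=\frac14(N+N^\top)'=-\frac14(H+H^\top)$. So $H\in\spl$, $(\Pi+\Pi^\top)'=0$ and $N'=-2\Pi'$. If $\xi_k'=0$, then $\xi_{k+1}'=-\frac12H\xi_k$.

(ii) The Ricci identity and $\xi'=0$ give $H'Y=R(X,Y)\xi-N\Pi Y$, and $H'\in\spl$. Now
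\[
\omega(R(X,Y)\xi,Z)-\omega(R(X,Z)\xi,Y)=-\uR(Y,Z,X,\xi)=\tfrac18\,\omega(\partial_\xi(N+N^\top)Y,Z)
\]
and $8\Pi=3N^\top-N$. The condition is therefore $\partial_\xi(N+N^\top)+N^2+(N^\top)^2=6NN^\top$, which is \eqref{eq:quadratic}.

(iii) Condition (Q5) of \cite{BW} states that $4\Pi'''+4\Pi'\Pi+2\Pi\Pi'+10\Pi^\top\Pi'\in\spl$. By (i), the sum of this endomorphism and its adjoint is $NH-HN^\top$.
\end{proof}

\begin{lemma}\label{lem:analytic}
If $\xi'=0$, then $\nabla$ is analytic in normal coordinates.
\end{lemma}

\begin{proof}
Consider $\omega(\nabla^3_{Y_1,Y_2,Y_3}\xi,Y_4)$. It vanishes for $Y_4=X$. By Proposition \ref{prop:identities}(i) and the Ricci identities, it is symmetric in the $Y_i$ up to terms bilinear in $R$ and $\nabla R$. The polarization operator $\sum X^i\partial/\partial Y^i$ is injective on polynomials of degree $4$ in $Y$ and $3$ in $X$, by the representation theory of $\mathfrak{sl}_2$. Hence $\nabla^3R$ is a universal bilinear expression in $R$ and $\nabla R$.

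In a radially parallel frame, the components of $(R,\nabla R,\nabla^2R)$ thus satisfy along each ray a differential equation which is polynomial in the unknowns and in the direction. So they are analytic functions of the normal coordinates. The same then holds for the coframe and the connection form, which solve Cartan's structure equations along the rays.
\end{proof}

\section{S-type connections in dimension four}\label{sec:four}

We first describe the families (c) and (d), and then show that the list in Theorem \ref{thm:local} is complete.

Let $E\ne0$ be a traceless self-adjoint endomorphism of a four-dimensional symplectic vector space. Then $E^2$ is a scalar, and $X,EX$ span a Lagrangian plane unless $X$ lies in an eigenspace of $E$. After complexification these eigenspaces have codimension two. Consequently, a polynomial map with values in $\langle X,EX\rangle$ is a combination of $X$ and $EX$ with polynomial coefficients. We write $\nu=\omega(E\cdot,\cdot)$, and note that $\nu\wedge\omega=0$.

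\subsection{Surfaces over an algebra}

\begin{definition}
Let $\A=\R[E]/(E^2-\epsilon)$ with $\epsilon=1,-1,0$, that is $\A=\R\times\R,\ \C,\ \D$. A \textbf{surface over $\A$} is a four-dimensional Fedosov manifold with a parallel traceless self-adjoint field $E\neq0$ such that $E^2=\epsilon$ and $R(Y,Z)X$ is $\A$-trilinear.
\end{definition}

The name is justified as follows. Since $E$ is parallel, there are local coordinates with values in $\A^2$ in which it is constant, and the Christoffel symbols are then $\A$-bilinear. Trilinearity of $R$ says exactly that their differentials are $\A$-linear. The $\A$-bilinear form $\varpi=\nu+\omega E$ is parallel. So $(M,\varpi,\nabla)$ is a Fedosov surface in the category of $\A$-differentiable maps.

In particular \eqref{eq:ricci} holds with $\varpi$ in place of $\omega$, and $\xi=\q(X)X$ for an $\A$-quadratic form $\q$. Conversely, if $\xi$ has this form, then $R$ is $\A$-trilinear, because $\xi$ determines $R$. We call the surface \textbf{preferred} if $\q'=0$.

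Over $\R\times\R$ this is a local product of two preferred surfaces. Over $\C$ it is a holomorphic preferred surface. Over $\D$ it is locally the tangent bundle of a preferred surface, equipped with a first-order deformation through preferred surfaces.

\subsection{Twisted cotangent bundles}

Let $g$ be a quadratic form on $\R^3$, possibly degenerate, and let $\Sigma$ be a component of $\{g=1\}$. We give $\Sigma$ its centro-affine connection, obtained by projecting the flat connection along the position vector $x$. Its geodesics have constant $x\wedge\dot x$, so quadratic forms in $x\wedge\dot x$ are Killing tensors. They form a space of dimension six. This is the maximum on a surface, so there are no others, even locally.

The reduction of \cite{BaC}, applied to $T^*\R^3$ and $A(x,p)=(0,g(x,\cdot))$, gives a Ricci-type connection $\nabla^0$ on $T^*\Sigma$. It is locally symmetric since $A^2=0$, and $\varrho$ is the horizontal projection of $A$ \cite{CGS}. Thus $\xi=q_0(X)X$, where $q_0$ is the pull-back of $-4g|_{T\Sigma}$. The formula for the reduced connection shows that the vertical distribution is parallel and that the projection to $\Sigma$ is affine.

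Fix a parallel area form $\nu$ on $\Sigma$. Its pull-back defines a parallel field $E$ whose kernel and image are the vertical distribution. For a symmetric $3$-tensor $\Gamma$ on an open subset of $\Sigma$, define a quadratic form $\curl\Gamma$ by
\[
(\nabla_Y\Gamma)(Z,X,X)-(\nabla_Z\Gamma)(Y,X,X)=\nu(Y,Z)\,\curl\Gamma(X).
\]
Let $\nabla=\nabla^0+\Gamma$ be the symplectic connection for which $\omega(\nabla_YZ-\nabla^0_YZ,W)$ is the pull-back of $\Gamma$. The terms quadratic in $\Gamma$ drop out of the curvature, so
\begin{equation}\label{eq:twist}
\uR=\uR^0+\nu\otimes\curl\Gamma,\qquad \xi=q_0(X)X-\curl\Gamma(X)\,EX .
\end{equation}

\begin{definition}
We call $(T^*\Sigma,\nabla^0+\Gamma)$ a \textbf{twisted cotangent bundle} when $\curl\Gamma$ is a Killing tensor.
\end{definition}

Every analytic quadratic form is locally a curl. Indeed, with $\Gamma_{111}=0$ the equation is a Cauchy--Kovalevskaya system for $\Gamma_{211},\Gamma_{221},\Gamma_{222}$ in the first coordinate. So every Killing tensor occurs.

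\begin{proposition}\label{prop:models}
Preferred surfaces over $\A$ and twisted cotangent bundles are of type S.
\end{proposition}

\begin{proof}
In both cases $E$ is parallel, $\xi\in\langle X,EX\rangle$ and $\xi'=0$. The Lagrangian plane $\langle X,EX\rangle$ is preserved by the map $\xi$, hence by $N$, hence by $N^\top$ and $\Pi^\top$. So it contains every $\xi_k$. It also contains the image of $H$. Since $H\in\spl$, it lies in $\ker H$, and Proposition \ref{prop:identities}(i) applies.
\end{proof}

\subsection{A parallel line of endomorphisms}

For the rest of this section, $M$ is a four-dimensional S-type manifold which is neither locally symmetric nor of Ricci-type. By Lemma \ref{lem:analytic}, the set $M_0$ of points where $\nabla R\ne0$ and $X\wedge\xi\not\equiv0$ is open and dense.

\begin{proposition}\label{prop:line}
There is a parallel line bundle $\R E$ of traceless self-adjoint endomorphisms of $TM$ such that
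\[
\xi=q_0(X)X+q_1(X)EX
\]
for quadratic forms $q_0$, $q_1$, with $q_1\ne0$ at each point of $M_0$.
\end{proposition}

\begin{proof}
Fix $p\in M_0$ and complexify $T_pM$. We first find a non-scalar self-adjoint $E$ such that
\begin{equation}\label{eq:E}
\omega(EX,\xi)=0\qquad\text{for all }X.
\end{equation}
For generic $X$, the plane $\mathcal C_X=\langle X,\xi\rangle$ is Lagrangian and lies in $\ker H$. So the generic rank of $H$ is one or two.

\emph{Case 1: rank one.} The matrix of $\omega(H\cdot,\cdot)$ is symmetric with cubic entries. By unique factorization, $H=c\,w\otimes\underline w$ with $c$, $w$ polynomial and $\deg w\le1$. Since $HX=0$, we have $\omega(w,X)=0$, so $w=EX$ with $E$ self-adjoint. Now $H\xi=0$ gives \eqref{eq:E}. If $E$ were scalar, then $NH=HN^\top$ and $NX=3\xi$ would give $\xi\otimes\underline X=X\otimes\underline\xi$, which is excluded on $M_0$.

\emph{Case 2: rank two.} Here $\ker H=\mathcal C_X$, so $\xi_2\in\mathcal C_X$ and $\mathcal C_X$ is invariant under $\Pi^\top$. Being Lagrangian, it is also invariant under $\Pi$, and hence under $N$. This says that the differential of the rational map $X\mapsto\mathcal C_X$ vanishes along $\mathcal C_X$. The fibre over a plane is contained in that plane. So the closure of the image is an irreducible surface $\mathcal S$ in the Lagrangian Grassmannian, which is a smooth quadric in $\mathbb P_4$.

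Such a surface is cut out by a form of some degree $k$. The Lagrangian planes through a generic $X$ form a generic line of the quadric, which meets $\mathcal S$ in $k$ points. But the variety $\{(X,\mathcal C):X\in\mathcal C\in\mathcal S\}$ is irreducible of dimension four, so the graph of $X\mapsto\mathcal C_X$ is dense in it. Hence $k=1$. A hyperplane section consists of the Lagrangian planes which are isotropic for a second form $\omega(E\cdot,\cdot)$. This proves \eqref{eq:E}.

In both cases we may take $E$ traceless. Then $\xi\in\langle X,EX\rangle^\perp=\langle X,EX\rangle$, which gives $q_0$ and $q_1\ne0$. Any other solution $\tilde E$ of \eqref{eq:E} satisfies $\tilde EX\in\langle X,EX\rangle$, so it is a combination of $1$ and $E$. The traceless solutions therefore form a line, which is real and depends smoothly on $p\in M_0$.

Differentiate \eqref{eq:E} covariantly. Since $EX\in\mathcal C_X\subset\ker H$ and $H\in\spl$, we get $\omega((\nabla_YE)X,\xi)=0$. So $\R E$ is parallel on $M_0$. As $\nabla$ is analytic, this line extends from a small open set to a parallel line on the universal cover of $M$, and \eqref{eq:E} persists there. By uniqueness over $M_0$, the extension descends to $M$.
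\end{proof}

\subsection{The classification}

The sign of the scalar $E^2$ is constant on $M$.

\begin{lemma}\label{lem:semisimple}
If $E^2\ne0$, then $M$ is locally a preferred surface over $\R\times\R$ or $\C$.
\end{lemma}

\begin{proof}
Normalize $E^2=\pm1$, so that $E$ is parallel. Its complexified eigenbundles $V_\pm$ are parallel and orthogonal, so $\uR(\cdot,\cdot,V_+,V_-)=0$. By the first Bianchi identity, $\uR(V_-,V_-,V_+,V_+)=0$, and $\uR(Y_-,\cdot,\cdot,\cdot)$ is totally symmetric on $V_+$. On the diagonal it equals $\omega(\xi(X_+),Y_-)=0$. The same holds with the signs exchanged. Thus $R$ is the sum of its restrictions to $V_+$ and $V_-$, which means that it is $\A$-trilinear. Finally $\xi'=0$ gives $\q'=0$.
\end{proof}

\begin{lemma}\label{lem:nilpotent}
Assume $E^2=0$, and let $L=\ker E=\operatorname{im}E$, a parallel Lagrangian subbundle. Then $q_0(L,\cdot)=0$, and one of the following holds on all of $M$.
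\begin{enumerate}[(A)]
\item The form $\q=q_0+q_1E$ is $\D$-quadratic.
\item $q_1(L,\cdot)=0$ and $\nabla q_0=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\theta=\omega(X,\cdot)$ and $\eta=\nu(X,\cdot)$, so that $d\theta=2\omega$ and $d\eta=2\nu$. Let $\delta=\partial_{EX}$. This derivation of the polynomial ring is locally nilpotent. So if it kills a nonzero product, it kills each factor. Define $P_i$ by $\omega(\cdot,P_i)=dq_i$. Then
\begin{align*}
N^\top Y&=(q_0+q_1E)Y+\theta(Y)P_0+\eta(Y)P_1,\\
\underline{N\xi}&=(3q_0^2+q_1\delta q_0)\,\theta+(4q_0q_1+q_1\delta q_1)\,\eta .
\end{align*}

\emph{Step 1.} We contract \eqref{eq:quadratic} with $EX$. The Lie derivatives of $\theta$ and $\eta$ along $EX$ are $2\eta$ and $0$, and $N^\top EX=q_0EX$. The coefficients of $\theta$ and $\eta$ give
\[
\delta(q_1\delta q_0)=0,\qquad 6q_1\delta q_0-2q_0\delta q_1+\delta(q_1\delta q_1)=0 .
\]
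Work at a point of $M_0$. If $\delta q_0\ne0$, the first equation gives $\delta q_1=0$, which contradicts the second. So $\delta q_0=0$, and the second equation becomes $\delta\big(q_1(\delta q_1-2q_0)\big)=0$. By analyticity, either $\delta q_1=2q_0$ on $M$ or $\delta q_1=0$ on $M$.

The equation $\delta q_0=0$ says that $q_0(\cdot,E\cdot)$ is skew. This form vanishes on $L$, so $q_0(\cdot,E\cdot)=a\nu$ for a function $a$.

Next, at a point where $E$ has been chosen with $\nabla E=0$, the condition $H\in\spl$ reads
\begin{equation}\label{eq:sym}
\nabla q_0(X)\wedge\theta+\nabla q_1(X)\wedge\eta=0 .
\end{equation}
Here $\nabla q_i(X)$ is the $1$-form $Y\mapsto(\nabla_Yq_i)(X)$. Once we know that $a\equiv0$, applying $\partial_{EW}$ gives
\begin{equation}\label{eq:sym2}
\nabla q_0(X)\wedge\nu(W,\cdot)+2\,\nabla q_1(X,EW)\wedge\nu(X,\cdot)=0 .
\end{equation}

\emph{Step 2: the case $\delta q_1=0$, $q_0\not\equiv0$.} Here $q_1(\cdot,E\cdot)=c\nu$, and \eqref{eq:quadratic} reduces to
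\[
4q_0q_1\nu+\Big(2q_0\,dq_1-4q_1\,dq_0+\big(6\omega(P_0,P_1)-12aq_1\big)\theta\Big)\wedge\eta=0 .
\]
The vectors $P_0+2aX$ and $P_1+2cX$ lie in $L$. So they are orthogonal, which gives $\omega(P_0,P_1)=4cq_0-4aq_1$. Contract the last display with $EY$, using $dq_0\circ E=2a\eta$, $dq_1\circ E=2c\eta$ and $\theta\circ E=\eta$. The result is
\[
28\,c\,q_0=44\,a\,q_1 .
\]
Evaluating on $(Y,EZ)$ gives $ac=0$. Hence $a=c=0$ wherever $q_0$ and $q_1$ are nonzero, and so everywhere. Now \eqref{eq:sym2} gives $\nabla q_0=0$. This is (B).

\emph{Step 3: the case $\delta q_1=2q_0$.} Polarizing, $2q_0(Y,EZ)=q_1(EY,EZ)$. This is symmetric, so $a=0$. The form $q_1(\cdot,E\cdot)-q_0$ is then skew and vanishes on $L$, so it equals $c\nu$. We have to show that $c=0$.

Taking $W=X$ in \eqref{eq:sym2} gives $\nabla q_0(X)\wedge\nu(X,\cdot)=0$. Subtracting the derivative $\partial_W$ of this identity from \eqref{eq:sym2} leaves $\nabla c\wedge\nu(X,\cdot)=0$ for all $X$. So the tensor $cE$ is parallel.

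Suppose that it is nonzero. Then the curvature commutes with $E$, so $\uR(Y,Z,X,EW)$ is symmetric in $X,W$. At a point, choose a quadratic form $\tilde q$ with $\tilde q(\cdot,E\cdot)=c\nu$, and write
\[
\xi=\big(q_0+(q_1-\tilde q)E\big)X+\tilde q\,EX .
\]
The curvature tensor of the first term is $\D$-trilinear, so it has the required symmetry. By \eqref{eq:dxi}, the second term contributes $-\frac34c\,\nu(Y,Z)\nu(X,W)$, which is skew in $X,W$. Hence $c=0$. This is (A).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
The four classes are of type S, by \cite{BW} and Proposition \ref{prop:models}. For the converse, it remains to identify the two cases of Lemma \ref{lem:nilpotent}.

In case (A), the curvature is $\D$-trilinear and so commutes with $E$. The line bundle $\R E$ is therefore flat, and $M$ is locally a preferred surface over $\D$.

In case (B), equation \eqref{eq:dxi} shows that the term $q_1EX$ contributes $-\nu\otimes q_1$ to $\uR$. With \eqref{eq:ricci}, the curvature of $TM/L$ is
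\[
R(Y,Z)X\equiv\tfrac14\big(q_0(X,Y)Z-q_0(X,Z)Y\big)\pmod L .
\]
It is traceless, so $E$ can locally be taken parallel. It vanishes for $Y\in L$, so $\nabla$ descends to the local leaf space of $L$, as do $q_0$ and $\nu$. By \eqref{eq:sym}, $\nabla_Yq_1=0$ for $Y\in L$. So $q_1$ also descends, and it is a Killing tensor because $\xi'=0$.

Solve $\curl\Gamma=-q_1$ on the leaf space. As in \eqref{eq:twist}, the connection $\nabla-\Gamma$ has cubic map $q_0(X)X$. It still preserves $L$ and $q_0$, so it is locally symmetric. Such a connection is locally determined, together with $L$, by $(T_pM,\omega,L,q_0)$, that is by the quadratic form $q_0$ on the plane $T_pM/L$. Every quadratic form on a plane occurs as $-4g|_{T_x\Sigma}$ for a suitable $g$. Hence $\nabla-\Gamma$ is locally a connection $\nabla^0$, with $L$ vertical, and we are in case (d).
\end{proof}

Corollary \ref{cor:intro}(i) follows. In cases (c) and (d) the holonomy preserves $\R E$. In case (a) it preserves $\xi$, and there is no nonzero $\mathrm{Sp}(4,\R)$-equivariant cubic map.

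\section{Compact S-type four-manifolds are locally symmetric}

We prove Theorem \ref{thm:compact}(i). An S-type surface is preferred \cite{BW}, so the case of dimension two is the theorem of \cite{BC}. In dimension four we go through the classification. Throughout this section $M$ is compact, and we replace it by a finite cover when convenient.

\subsection{Recalls and preliminaries}

Suppose first that $M$ is of Ricci-type, or a preferred surface over $\C$ or $\D$. Write $V=TM$, and take $\A=\R$, $\varpi=\omega$, $\q=q$ in the first case. If $M$ is locally a product of preferred surfaces, let $V\subset TM$ be the tangent bundle of either factor, with $\A=\R$ and $\varpi=\omega|_V$; all objects below are then pulled back from that factor. In each case $V$ has rank $2n$ over $\A$, with $n\le2$.

There are a section $U$ of $V$ and an $\A$-valued function $f$ such that, with $u=\varpi(U,\cdot)$,
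\begin{equation}\label{eq:structure}
(\nabla_Y\varrho)Z=-u(Z)Y-\varpi(Y,Z)U,\qquad\nabla_YU=\varrho^2Y-fY,\qquad df=2u\circ\varrho .
\end{equation}
These are the identities of \cite{BC,CGHR}, and their derivation is valid over $\A$. The first expresses $H\in\spl$, and is equivalent to $(\nabla_Y\q)(X)=8u(X)\varpi(X,Y)$. The second is the Ricci identity for $\varrho$, and the third is the Ricci identity for $U$.

We use the bundle which underlies the reduction of \cite{BaC,CGS}; see also \cite{ES}. Let $\T=\A e\oplus V\oplus\A\hat e$, with the symplectic form $\Omega$ that extends $\varpi$, makes $e,\hat e$ orthogonal to $V$, and has $\Omega(e,\hat e)=1$. Define $A\in\spl(\T)$ and a connection $D$ by
\begin{align*}
Ae&=\hat e,& AZ&=\varrho Z+u(Z)e,& A\hat e&=U+fe,\\
D_Ye&=Y,& D_YZ&=\nabla_YZ+\varpi(\varrho Y,Z)e-\varpi(Y,Z)\hat e,& D_Y\hat e&=AY .
\end{align*}
Substituting \eqref{eq:structure} and \eqref{eq:ricci}, one finds
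\begin{equation}\label{eq:tractor}
D\Omega=0,\qquad DA=0,\qquad R^D=-2\,\varpi\otimes A .
\end{equation}
Note that $A^2e=U+fe$, and that $U=0$ implies $\nabla\varrho=0$.

\begin{lemma}\label{lem:det}
Let $\mathcal R=\mathbb K\oplus\mathfrak n$ be a flat bundle of commutative algebras over $\mathbb K=\R$ or $\C$, with $\mathfrak n$ a nilpotent ideal. Let $\mathcal V$ be a bundle of free $\mathcal R$-modules with a compatible connection. Then the $\mathfrak n$-component of the $\mathcal R$-trace of its curvature is exact.
\end{lemma}

\begin{proof}
Passing to the top exterior power, we may assume that $\mathcal V$ has rank one. Choose a $\mathbb K$-line bundle complementary to $\mathfrak n\mathcal V$. A local nonvanishing section $x$ of it satisfies $Dx=\psi x$, and the curvature is $d\psi$. The $\mathfrak n$-component of $\psi$ does not depend on $x$.
\end{proof}

\subsection{The real and complex cases}

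The periodicity argument below is in the spirit of the one which excludes weighted projective spaces in Bochner--K\"ahler geometry \cite{Br}.

\begin{lemma}\label{lem:U}
If $\A=\R$ or $\C$, then $U=0$.
\end{lemma}

\begin{proof}
Let $B\in\spl(\T)$ be parallel and commute with $A$. Put $h=\Omega(e,Be)$, $C=B-hA$ and $K=Ce$. Since $AB$ is self-adjoint, $K$ lies in $V$. Differentiating gives
\begin{equation}\label{eq:K}
dh(Y)=2\varpi(Y,K),\qquad\varpi(\nabla_YK,Z)=\Omega(CY,Z).
\end{equation}
Differentiating again, with $C\hat e=AK$, and comparing with \eqref{eq:ricci}, we get $\nabla^2_{Y,Z}K=R(Y,K)Z$. So $K$ is an affine vector field on $M$. For $B=A^3$ one has $h=f$.

\emph{Step 1: $f$ is constant.} If $\A=\C$, this holds because $f$ is holomorphic. Let $\A=\R$, and write $C\ge0$ when $\Omega(x,Cx)\ge0$ for all $x$. At a critical point of $h$, the endomorphism $C$ kills $e$ and $\hat e$, it equals $\nabla K$ on $V$, and the Hessian of $h$ is $2\Omega(\cdot,C\cdot)$. Since $A$ and $B$ are parallel, it follows that on all of $M$
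\begin{equation}\label{eq:minmax}
(\min h)\,A\le B\le(\max h)\,A .
\end{equation}

Suppose that $f$ is not constant, so that $A^3\notin\R A$. Taking $B=A^3$ in \eqref{eq:minmax} gives $A\ge0$. Then $A$ is skew for a definite form on $\T/\ker A$. So $\T$ is an orthogonal sum of subbundles $\T_a$, $a\ge0$, with $A^2=-a^2$ on $\T_a$. Let $a$ be the largest value that occurs; it is positive. Take $B=A/a$ on $\T_a$ and $B=0$ on the other summands. We have $0\le B\le A/a$ and $B\ne A/a$, so \eqref{eq:minmax} forces $\min h=0$ and $\max h=1/a$.

The time-$2\pi$ flow of $K$ fixes each minimum point of $h$, and its differential there is the identity because $\exp(2\pi B)=1$. Being affine, it is the identity map. At a maximum point this gives $\exp2\pi(B-A/a)=1$, hence $\exp(2\pi A/a)=1$. As $a$ is the largest value, $A$ vanishes on the other summands. This contradicts $A^3\notin\R A$.

\emph{Step 2.} For $B=A^3$ we now have $K=0$, so $C=0$ by \eqref{eq:K}. That is, $A^3=fA$. The function
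\[
\tr\nabla U=\tr\varrho^2-2nf=\tr A^2-(2n+2)f
\]
is constant. It vanishes by the divergence theorem, applied to $U$ and, if $\A=\C$, to $iU$. If $f\ne0$, then $A^2/f$ is a projector of trace $2n+2$. So $A^2=f$ and $U=0$.

Suppose that $f=0$ and $A^2\ne0$. The Jordan blocks of size three of a nilpotent element of $\spl$ come in pairs. So $n=2$, and $\T$ is free of rank two over $\R[A]$. By Lemma \ref{lem:det} and \eqref{eq:tractor}, $\omega$ is exact, which is absurd. Hence $A^2=0$, and again $U=0$.
\end{proof}

This settles case (b), and case (c) for $\R\times\R$ and $\C$. From now on we assume that $M$ is not locally symmetric and falls under Lemma \ref{lem:nilpotent}, and we look for a contradiction.

\subsection{Surfaces over the dual numbers}

The following obstruction applies in both cases (A) and (B).

\begin{lemma}\label{lem:field}
There is no vector field $Z$ such that $q_0(Z)$ is a nonzero constant and $\omega(\nabla_YZ,\nabla_WZ)=0$ for all $Y,W\in L+\R Z$.
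\end{lemma}

\begin{proof}
Let $k=q_0(Z)$ and $\vartheta=\omega(Z,\nabla Z)$. By \eqref{eq:dxi},
\[
d\vartheta=2\,\omega(\nabla Z,\nabla Z)+\tfrac14\big(dq_0\wedge\theta+2q_0\omega+dq_1\wedge\eta+2q_1\nu\big)\big|_{X=Z}.
\]
On the hyperplane $L+\R Z$, the forms $\eta$ and $\nu$ vanish and $dq_0\wedge\theta=2k\omega$. So $d\vartheta-k\omega$ vanishes on this hyperplane, and its square is zero. Integrating gives $k^2\int_M\omega^2=0$.
\end{proof}

Consider case (A). A parallel $E$ exists only locally. Replacing it by $cE$, with $c$ constant, multiplies $\varpi$ by $c$. If we replace $\hat e$ by $\hat e/c$ at the same time, then $D$ is unchanged and $A$ becomes $A/c$. So $(\T,D)$ and $EA$ are globally defined. Let $A_0$ be the endomorphism induced by $A$ on the rank four symplectic bundle $\T/E\T$.

\emph{Case 1: $A_0$ has an eigenvalue $\lambda\ne0$.} The monodromy of $\R E$ preserves the spectrum of $A_0$, so it lies in $\{\pm1\}$, and we may assume it trivial. The generalized $\lambda$-eigenbundle of $A$ in $\T\otimes\C$ is a direct summand, hence free over $\C[E]$. The trace of $A$ on it is a constant $t_0+t_1E$ with $t_0\ne0$. By Lemma \ref{lem:det}, $t_0\omega+t_1\nu$ is exact. Its product with $\omega$ is $t_0\omega^2$, a contradiction.

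\emph{Case 2: $A_0$ is nilpotent and $A_0^2\ne0$.} Then $A_0$ has a single Jordan block. So $\T$ is free of rank one over the flat bundle of algebras $\D[A]$, which has basis $E^iA^j$ with $i\le1$, $j\le3$. The monodromy is diagonal in this basis and fixes $EA$. The coefficient of $EA$ in $R^D=-2(\nu A+\omega EA)$ is therefore exact by Lemma \ref{lem:det}, again a contradiction.

\emph{Case 3: $A_0^2=0$.} Then $U$, $f$ and $\varrho^2$ vanish modulo $E$. So $q_0$ is parallel, of rank at most one. If $q_0=0$, we are in case (B), which is treated below.

Otherwise, on a double cover there is a vector field $Z$ with $q_0(Z)=\pm1$. Multiplying it by a section of $1+\R E$, we arrange that $\q(Z)=\pm1$. Differentiating,
\[
\q(Z,\nabla_YZ)=-4u(Z)\varpi(Z,Y).
\]
For $Y\in L+\R Z$, both factors on the right lie in $\R E$, so their product is zero. Thus $\nabla_YZ$ lies in $\ker\q(Z,\cdot)$. This is a free $\D$-module of rank one, so it is isotropic. This contradicts Lemma \ref{lem:field}.

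\subsection{Twisted cotangent bundles}

In case (B), build $(\T,\Omega,D,A)$ over $\R$ from the parallel form $q_0=4\omega(\varrho\,\cdot,\cdot)$, with $U=0$ and $f=0$. Since $\varrho^2=0$, we still have $D\Omega=0$ and $DA=0$. The curvature is $-2\omega\otimes A$ plus the contribution $-\nu\otimes q_1$ to $\uR$.

The Lagrangian subbundle $L\oplus\R\hat e$ is parallel. The quotient
\[
\U=\R e\oplus TM/L
\]
is flat and carries the parallel quadratic form $g(x)=\Omega(x,Ax)$. One has $g(e)=1$, the $g$-orthogonal of $e$ is $TM/L$, and $g=-q_0/4$ there. In a flat trivialization of $\U$, the section $e$ is the projection onto the quadric $\{g=1\}$.

Write $\nu=\mathrm{vol}(e,\cdot,\cdot)$ for a local parallel volume form on $\U$. Since $q_1$ is a Killing tensor, it is the value on the covector $\mathrm{vol}(e,X,\cdot)$ of a locally parallel $\varphi\in S^2\U$. Since $q_1\otimes\nu$ is globally defined, so is $\varphi\otimes\mathrm{vol}^{\otimes3}$. In particular the image $\mathcal W\subset\U$ of $\varphi$ is a parallel subbundle.

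\begin{lemma}\label{lem:ell}
There is no parallel section $\ell$ of $S^2\U$ with $\ell(g)\ne0$. In particular $g$ is degenerate on every nonzero parallel subbundle of $\U$.
\end{lemma}

\begin{proof}
Choose a splitting $j:\U\to\T$. For a local parallel section $a$ of $\U$, put $\vartheta(a)=\Omega(ja,D(ja))$. This defines a $1$-form on $M$ with values in $S^2\U^*$. The form $D(ja)$ takes values in a Lagrangian subbundle, so $d\vartheta(a)=\Omega(ja,R^Dja)$. This equals $-2g(a)\omega$ plus a multiple of $\nu$. Hence $d(\ell(\vartheta))\wedge\omega=-2\ell(g)\,\omega^2$, and the constant $\ell(g)$ is zero.
\end{proof}

\emph{Case 1: $\varphi$ has rank three.} The determinant of $\varphi\otimes\mathrm{vol}^{\otimes3}$ is a nonzero parallel multiple of $\mathrm{vol}^{\otimes7}$. So $\mathrm{vol}$, $\varphi$ and the quadratic form $\varphi^{-1}$ can be taken globally parallel. At a critical point of the function $\varphi^{-1}(e,e)$, the covector $\varphi^{-1}(e,\cdot)$ vanishes on $TM/L$, so it is a nonzero multiple of $g(e,\cdot)$. Thus the parallel endomorphism $\varphi g$ has a nonzero eigenvalue. The form $g$ is nondegenerate on the corresponding generalized eigenbundle, contradicting Lemma \ref{lem:ell}.

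\emph{Case 2: $\varphi$ has rank at most two.} The monodromy of $\mathcal W$ preserves a nondegenerate quadratic form up to scale. So a subgroup of finite index is diagonalizable over $\C$, and $\mathcal W$ and $S^2\mathcal W^*$ are completely reducible. Lemma \ref{lem:ell} then forces $g|_{\mathcal W}=0$.

If $\mathcal W\subset\ker g$, then $\mathcal W\subset TM/L$ and $D=\nabla$ on $\mathcal W$. So $q_1\otimes\nu$ is parallel and $\nabla R=0$, contrary to our assumption.

Otherwise the degenerate form $g$ has signature $(1,1)$. By complete reducibility, $\mathcal W$ contains a parallel null line outside $\ker g$. In a Lorentzian plane a null line is not orthogonal to a unit vector. So this line is spanned by $e+Z$ for some vector field $Z$, taken modulo $L$, and $q_0(Z)=4$. That the line is parallel means
\[
\nabla_YZ\equiv\tfrac14q_0(Y,Z)Z-Y\pmod L .
\]
So $\nabla_YZ\in L$ for $Y\in L+\R Z$, contradicting Lemma \ref{lem:field}. This completes the proof of Theorem \ref{thm:compact}(i).

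\section{Homogeneous S-type connections}

We prove Theorem \ref{thm:orbit} by applying Proposition \ref{prop:identities} along root vectors, and then deduce Theorem \ref{thm:compact}(ii).

\subsection{Invariant connections}

Let $M$ be the orbit of the semisimple element $\lambda$. We complexify throughout, which does not affect the polynomial identities in $X$. Choose a Cartan subalgebra containing $\lambda$, and root vectors $Y_\alpha$ such that $[Y_\alpha,Y_{-\alpha}]$ is the coroot. Put $w_\alpha=\alpha(\lambda)$, and let $\Phi$ be the set of roots with $w_\alpha\ne0$. Then $\mathfrak g=\mathfrak k\oplus\m$, where $\mathfrak k$ is the centralizer of $\lambda$ and $\m$ is spanned by the $Y_\alpha$ with $\alpha\in\Phi$. The symplectic form is $\omega(Y,Z)=\langle[\lambda,Y],Z\rangle$, for the Killing form $\langle\cdot,\cdot\rangle$.

An invariant symplectic connection is given by a $\mathfrak k$-equivariant map $\Lambda:\m\to\spl(\m)$ such that $\Lambda_YZ-\Lambda_ZY=[Y,Z]_\m$. The covariant derivative of an invariant tensor is the action of $\Lambda$, and
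\[
R(Y,Z)=[\Lambda_Y,\Lambda_Z]-\Lambda_{[Y,Z]_\m}-\ad[Y,Z]_{\mathfrak k},
\]
see \cite[Chapter X]{KN}.

Fix $\alpha\in\Phi$ and take $X=Y_\alpha+Y_{-\alpha}$. Since $0$ and $\pm2\alpha$ are not weights of $\m$, the map $\Lambda_YZ$ vanishes for $Y,Z$ in the plane spanned by $Y_{\pm\alpha}$. On this plane $\Pi=\ad_X^2$, with eigenvalues $0$ and $4$. Hence $\xi=4X$ and $\Pi'=[\Lambda_X,\Pi]$. Proposition \ref{prop:identities} now gives
\begin{equation}\label{eq:hom}
[\Lambda_X,\Pi+\Pi^\top]=0,\qquad(4-\Pi-3\Pi^\top)\Pi\in\spl .
\end{equation}
Put $\Theta Y=\Lambda_YX$. On the span of an $\alpha$-string contained in $\Phi$, we have
\begin{equation}\label{eq:Pi}
\Theta=\Lambda_X-\ad_X,\qquad\Pi=\Lambda_X\Theta-\Theta\ad_X .
\end{equation}

\subsection{Root strings}

\begin{lemma}\label{lem:string}
Let $\{\beta,\beta+\alpha\}\subset\Phi$ be a whole $\alpha$-string. Write
\[
\Lambda_{Y_\alpha}Y_\beta=a\,[Y_\alpha,Y_\beta],\qquad\Lambda_{Y_{-\alpha}}Y_{-\beta}=\tilde a\,[Y_{-\alpha},Y_{-\beta}].
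\]
Then $a+\tilde a=0$. If $2w_\beta+w_\alpha\ne0$, then $\Lambda_X$ vanishes on the span of the string.
\end{lemma}

\begin{proof}
Let $v=Y_\beta$ and $v_+=\ad_Xv$, so that $\ad_Xv_+=v$. Then $\Lambda_Xv=av_+$ and $\Lambda_Xv_+=bv$ for some $b$. Define $\tilde b$ in the same way from $Y_{-\beta}$. Since $\Lambda_X\in\spl$,
\[
a\,w_{\beta+\alpha}=\tilde b\,w_\beta,\qquad\tilde a\,w_{\beta+\alpha}=b\,w_\beta .
\]
Put $\sigma=1+ab=1+\tilde a\tilde b$. By \eqref{eq:Pi}, $v$ and $v_+$ are eigenvectors of $\Pi$ with eigenvalues $\sigma-2b$ and $\sigma-2a$. From the opposite string, they are eigenvectors of $\Pi^\top$ with eigenvalues $\sigma-2\tilde b$ and $\sigma-2\tilde a$.

If $a=b=0$, there is nothing to prove. Otherwise the first equation in \eqref{eq:hom} gives $a+\tilde a=b+\tilde b$. Since $w_{\beta+\alpha}\ne w_\beta$, both sums vanish. The second equation then gives $2b^2=\sigma(\sigma-1)=2a^2$. Together with $a\,w_{\beta+\alpha}=-b\,w_\beta$, this forces $w_{\beta+\alpha}=-w_\beta$.
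\end{proof}

\begin{lemma}\label{lem:rank2}
Let $\Psi$ be the set of roots lying in a real plane, and suppose that $\Psi$ is of type $A_2$, $B_2$ or $G_2$. In the first two cases $\Psi\not\subset\Phi$. In the last case some long root of $\Psi$ is not in $\Phi$.
\end{lemma}

\begin{proof}
Suppose that $\Phi$ contains the roots of $A_2$, or the long roots of $G_2$. Take $\alpha,\beta$ among them with $\alpha+\beta$ a root. Lemma \ref{lem:string} applies both to $(\alpha,\beta)$ and to $(\beta,\alpha)$. As the torsion vanishes, the exchange replaces $a,\tilde a$ by $1-a,1-\tilde a$. So $a+\tilde a$ equals both $0$ and $2$, which is absurd.

Suppose that $\Psi\subset\Phi$ is of type $B_2$, with orthogonal short roots $\alpha,\beta$. Lemma \ref{lem:string} applies to each long root $\gamma\in\Psi$ and each short $\gamma$-string, and the two roots of such a string add up to a root of $\Psi$. Hence $\Lambda_{Y_\gamma}$ kills the short root vectors of $\Psi$.

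Take $X=Y_\alpha+Y_{-\alpha}$, $v=Y_\beta$ and $v_\pm=[Y_{\pm\alpha},v]$. Then $\Theta v_\pm=0$, so $\Lambda_Xv_\pm=2v$. The same holds for $\tilde v=Y_{-\beta}$. Since $\Lambda_X\in\spl$, it follows that
\[
\Lambda_Xv=\frac{w_\beta}{w_\beta+w_\alpha}\,v_++\frac{w_\beta}{w_\beta-w_\alpha}\,v_-,\qquad\Lambda_X^2v=mv,\qquad m=\frac{4w_\beta^2}{w_\beta^2-w_\alpha^2}.
\]
By \eqref{eq:Pi}, $\Pi v=\Lambda_X\Theta v=(m-4)v$ and $\Pi\Lambda_Xv=-m\Theta v$, and likewise for $\tilde v$. Therefore
\begin{align*}
\omega\big((\Pi+\Pi^\top)\Lambda_Xv,\Lambda_X\tilde v\big)&=2m(m-4)\,\omega(v,\tilde v),\\
\omega\big(\Lambda_X(\Pi+\Pi^\top)v,\Lambda_X\tilde v\big)&=-2m(m-4)\,\omega(v,\tilde v).
\end{align*}
By \eqref{eq:hom}, $m=0$ or $m=4$. This contradicts $w_\alpha w_\beta\ne0$.
\end{proof}

\subsection{Invariant S-type connections are symmetric}

\begin{proof}[Proof of Theorem \ref{thm:orbit}]
Choose a real linear form on $\C$ which is nonzero on every $w_\alpha$, $\alpha\in\Phi$. Its sign splits $\m$ into two Lagrangian subspaces $\m^\pm$, and $\mathfrak k+\m^\pm$ are subalgebras. Let $\Lambda^0$ be the unique torsion-free symplectic connection preserving both \cite{He}; it may be complex. The form $C(Y,Z,W)=\omega(\Lambda_YZ-\Lambda_Y^0Z,W)$ is symmetric and $\mathfrak k$-invariant. We show that $C=0$.

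It suffices to consider $C(Y_\alpha,Y_\beta,Y_\gamma)$ for $\alpha,\beta,\gamma\in\Phi$ with $\alpha+\beta+\gamma=0$. Let $\Psi$ be the set of roots in their plane. At most one pair $\pm\kappa$ of roots of $\Psi$ lies outside $\Phi$. By Lemma \ref{lem:rank2} there is such a pair, and $\Psi$ is of type $B_2$ or $G_2$. Moreover $\kappa$ is long, because in $B_2$ the triple involves both pairs of short roots.

Suppose that two roots of the triple differ by $\kappa$, say $\beta=\alpha+\kappa$. Then $\gamma+\kappa=-2\alpha$ is not a root. Invariance of $C$ under $\ad Y_\kappa$, written on $(Y_\alpha,Y_\alpha,Y_\gamma)$, gives $C(Y_\alpha,Y_\beta,Y_\gamma)=0$. This covers $B_2$ and the triples of short roots in $G_2$.

In the remaining case $\Psi$ is of type $G_2$ and, after relabelling, $\gamma$ is long and $(w_\alpha,w_\beta,w_\gamma)$ is proportional to $(1,2,-3)$. The $\gamma$-string through $\beta$ is $\{\beta,-\alpha\}$, so $\Lambda_{Y_\gamma}Y_\beta=0$ by Lemma \ref{lem:string}. Also $\Lambda^0_{Y_\gamma}Y_\beta=0$, since $\beta$ and $-\alpha$ have opposite signs.

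Thus $\nabla$ preserves $\m^\pm$, and we conclude as in the K\"ahler case \cite{SV}. By the first Bianchi identity, $R$ is determined by its components $\uR(x_1,y_1,x_2,y_2)$ with $x_i\in\m^+$ and $y_i\in\m^-$. By both Bianchi identities, $(\nabla_{x_3}\uR)(x_1,y_1,x_2,y_2)$ is symmetric in the $x_i$ and in the $y_i$. For $X=x+y$, the part of $\omega(\xi',y)=0$ which is cubic in $x$ reads $(\nabla_x\uR)(x,y,x,y)=0$. Hence $\nabla_xR=0$. Likewise $\nabla_yR=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:compact}(ii)]
By Montgomery's theorem \cite{Mo}, a compact connected group of automorphisms acts transitively on $M$. The action is Hamiltonian because $H^1(M,\R)=0$. Its moment map identifies $(M,\omega)$ with an adjoint orbit of a compact semisimple group. In this case $\m^\pm$ are the eigenspaces of the invariant complex structure for which $\omega$ is a K\"ahler form. By the preceding proof, $\nabla$ preserves this complex structure, so it is the Levi-Civita connection, and $\nabla R=0$. Since the orbit is compact and simply connected, it is a Hermitian symmetric space of compact type.
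\end{proof}

Corollary \ref{cor:intro}(ii) follows. By Theorem \ref{thm:compact}(i), $M$ is locally symmetric. As $M$ is simply connected and compact, the infinitesimal transvections extend to complete vector fields \cite[Chapter VI]{KN}. So $M$ is homogeneous, and part (ii) applies.

\section{Compact non-symmetric S-type in higher dimension}\label{sec:examples}

We finish the proof of Theorem \ref{thm:compact} with two examples. Products with flat tori give all higher dimensions. In both examples $\xi_2=0$, so by Proposition \ref{prop:criterion} it is enough to check that $\xi'=0$ and $H\ne0$.

\subsection{A nilmanifold of dimension six}

On $\R^3$, let $\tau=dx_3+x_1\,dx_2-x_2\,dx_1$ and $\nu=dx_1\wedge dx_2$. Let $\nabla$ be the flat connection of $T^*\R^3$ plus the cubic form $\Gamma=\tau^3$. Tensors pulled back from $\R^3$ have the same derivatives for $\nabla$ as for the flat connection, so $\nabla_Y\tau=\nu(Y,\cdot)$. As in \eqref{eq:twist}, the curvature is linear in $\Gamma$, and
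\[
\omega(\xi,Y)=(\nabla_Y\Gamma)(X,X,X)-(\nabla_X\Gamma)(Y,X,X)=-4\,\tau(X)^2\,\nu(X,Y).
\]
Since $\tau(X)'=0$ and $\nabla\tau\ne0$, we get $\xi'=0$ and $H\ne0$. The vector $\xi$ is vertical, so $\xi_2=0$.

The Heisenberg group acts on $\R^3$ by the affine maps
\[
(x_1,x_2,x_3)\mapsto(x_1+a,\;x_2+b,\;x_3+c+bx_1-ax_2),
\]
which preserve $\tau$. Their cotangent lifts preserve $\omega$ and $\nabla$, as do the fibre translations by constant $1$-forms. The transformations with integer parameters generate a group which acts freely and properly discontinuously on $T^*\R^3$, with compact quotient.

\subsection{An invariant connection on the torus of dimension eight}

Let $\R^8=V_1\oplus V_2\oplus V_3\oplus V_4$ be a sum of planes, with a constant symplectic form pairing $V_i$ with $V_{5-i}$. Let $C$ be a constant symmetric $3$-form whose only nonzero components lie on $V_1\times V_1\times V_3$ and $V_1\times V_2\times V_2$, up to order. The formula $\omega(YZ,W)=C(Y,Z,W)$ defines a commutative product with $V_iV_j\subset V_{i+j}$. For constant vector fields put $\nabla_YZ=YZ$. This is a translation-invariant symplectic connection, so it descends to any torus quotient.

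Products of five vectors vanish, so $\xi_2=0$. From $R(X,Y)Z=X(YZ)-Y(XZ)$ one finds $\omega(\xi,Z)=2C(X,X^2,Z)$ and
\[
\tfrac12\,\omega(HY,Z)=2C(X,XY,XZ)-C(Z,X^2,XY)-C(X,X^2,YZ).
\]
This depends only on the $V_1$-components of $X,Y,Z$. In particular $\xi'=0$ if and only if
\begin{equation}\label{eq:torus}
C(X,X^2,XZ)=C(Z,X^2,X^2)\qquad\text{for }X,Z\in V_1 .
\end{equation}

Take bases $e_1,e_2$ of $V_1$ and $f_1,f_2$ of $V_2$, and define $C$ by
\[
e_1^2=f_1,\quad e_1e_2=f_2,\quad e_2^2=0,\qquad C(e_1,f_2,f_2)=3,\quad C(e_2,f_1,f_2)=2,
\]
the other components on $V_1\times V_2\times V_2$ being zero. For $X=se_1+te_2$, both sides of \eqref{eq:torus} equal $12s^2t^2$ when $Z=e_1$, and $8s^3t$ when $Z=e_2$. So $\nabla$ is of type S. For $X=e_1$ we get $\frac12\omega(He_2,e_2)=6-2=4$, so $\nabla$ is not locally symmetric.

\end{document}
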